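\documentclass[preprint,secnumarabic,amsfonts,amsmath,amssymb]{revtex4}
\begin{document}
\title{The generalized second law in chameleon cosmology without horizon equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized second law (GSL) on the apparent horizon of flat FRW chameleon cosmology without assuming thermal equilibrium with the horizon. The chameleon field and the massive fluid are classical. Radiation is a quantum conformal field, counted with its von Neumann entropy, and its backreaction is included. For a positive coupling function and a gas of photons, the total and horizon entropies obey $\dot S_t/\dot S_h\geq 4/5$ for every potential and at every epoch, and the constant is optimal. For a nonnegative potential and any conformal field theory, in states that may be far from equilibrium, we obtain $\dot S_t/\dot S_h\geq 1/2$ under two explicit semiclassical conditions. The GSL fails in the phantom era produced by a negative coupling, but it can hold throughout a bounce and a phantom crossing of the metric felt by matter.
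\end{abstract}

\maketitle

\section{Introduction}

Bekenstein proposed that the entropy of a black hole and that of the surrounding matter have a sum which never decreases \cite{Bekenstein}. Gibbons and Hawking carried horizon thermodynamics over to de Sitter space \cite{GH}, and Jacobson obtained the Einstein equation from the Clausius relation \cite{Jacobson}. After Cai and Kim recovered the Friedmann equations at the apparent horizon \cite{CaiKim}, this surface became the usual place to test the generalized second law (GSL) in cosmology. Farajollahi, Salehi and Tayebi \cite{FST} made the test for a chameleon field \cite{KW} and found
\begin{equation}\label{old}
\dot S_t=36\pi^2R_h^2H(1+\omega_{eff})^2 .
\end{equation}
Their total entropy therefore grows in expansion and falls in contraction. Related formulas hold in more general scalar-tensor theories \cite{ANK}.

Equation (\ref{old}) rests on the postulate that the content of the universe has the temperature of the horizon. Mimoso and Pav\'on showed that radiation cannot be in such an equilibrium \cite{MP}. One may give the fluid its own temperature, as in \cite{Cruz}, but the GSL then becomes a condition on that temperature. Radiation in a universe approaching de Sitter space eventually violates the condition. By then its wavelength exceeds the horizon and its entropy is not that of a fluid, a regime that Davies and Davis set aside in their study of the event horizon \cite{DD}.

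Quantum field theory supplies an entropy that needs no temperature. Casini related it to relative entropy \cite{Casini}, and Wall used the monotonicity of relative entropy to prove the GSL for weakly perturbed stationary causal horizons \cite{Wall}; see also \cite{FS}. Hollands, Wald and Zhang connected the GSL for apparent horizons of perturbed stationary black holes with the quantum null energy condition (QNEC) \cite{HWZ}. In cosmology, Bousso and Engelhardt derived a GSL for quantum corrected screens from the quantum focusing conjecture \cite{BE}. Apparent horizons do not obey a GSL in general \cite{WallAH}. Most recently, Gong, Kim, Lee and Shin established a Clausius relation at the FRW apparent horizon for free conformal fields in their vacuum on a prescribed background \cite{Gong}. They left open excited states, interactions and the GSL itself.

Here we prove the GSL at the FRW apparent horizon for excited and interacting conformal radiation, with no expansion about a stationary background and no use of a focusing conjecture. To our knowledge this has not been done before. The use of monotonicity follows Casini and Wall, and the idea of bounding the entropy of homogeneous states with the QNEC is due to Mezei and Virrueta \cite{MV}. Monotonicity alone does not suffice, because the apparent horizon is timelike for $-1<\omega_{eff}<1/3$, so the causal diamonds it bounds are not nested. We deal with this by bounding the null derivatives of the entropy from both sides. Section two gives the field equations, section three contains the results and their proofs, and section four summarizes them.

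\section{The Model}

We add a radiation sector to the model of \cite{FST}. In units $8\pi G=c=\hbar=k_B=1$, the action is
\begin{equation}
I=\int\Big[\frac R2-\frac12\phi_{,\mu}\phi^{,\mu}-V(\phi)+f(\phi)L_m+L_r\Big]\sqrt{-g}\,d^4x ,
\end{equation}
where $V$ and $f$ are smooth and $f$ has no zeros. The metric is flat FRW, $ds^2=a^2(-d\eta^2+d{\bf y}^2)$. A dot denotes $d/dt=a^{-1}d/d\eta$, and $H=\dot a/a$. The matter is a perfect fluid with $\rho_m\geq0$, $p_m=\gamma\rho_m$ and $0\leq\gamma\leq1$. For the chameleon field and the fluid we keep the equations of \cite{FST},
\begin{eqnarray}
&&\ddot\phi+3H\dot\phi=-V'-\frac14(1-3\gamma)\rho_mf' ,\label{phi}\\
&&\rho_m=M\big(|f|^{1/4}a\big)^{-3(1+\gamma)},\label{rhom}
\end{eqnarray}
with $M$ constant.

The Lagrangian $L_r$ describes a unitary conformal field theory, which is quantized and does not couple to $\phi$. By conformal invariance, its state can be regarded as a state $\sigma$ in the Minkowski space with coordinates $(\eta,{\bf y})$. We require the mean stress tensor of $\sigma$ to be homogeneous and isotropic, with Minkowski energy density $\rho_0\geq0$. This density is constant by conservation. The state itself need not be thermal or stationary.

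We set the renormalized $R^2$ coupling to zero, so that the trace anomaly has no $\Box R$ term. The physical energy density of the conformal field is then \cite{BD,Gong}
\begin{equation}
\rho_r+\frac{3\alpha}{8\pi^2}H^4,\qquad \rho_r=\frac{\rho_0}{a^4},
\end{equation}
where $\alpha\geq0$ is the Euler anomaly coefficient, equal to $31/180$ for photons. The semiclassical Friedmann equations read
\begin{eqnarray}
\frac32(1+b)H^2&=&\rho\equiv\rho_mf+\frac12\dot\phi^2+V+\rho_r,\label{F1}\\
-2b\dot H&=&W\equiv W_m+\dot\phi^2+\frac43\rho_r,\label{F2}
\end{eqnarray}
where
\begin{equation}
b=1-\frac{\alpha H^2}{4\pi^2},\qquad W_m=(1+\gamma)\rho_mf .
\end{equation}
We work on the branch $b>0$. Far below the Planck scale, $b$ is very close to one. The effective equation of state parameter is defined by
\begin{equation}\label{eps}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac32(1+\omega_{eff})=\frac{3(1+b)}{4b}\,\frac W\rho .
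\end{equation}
If $f>0$, every term of $W$ is nonnegative and $\epsilon\geq0$. A bounce of $a$, or an era with $\omega_{eff}<-1$, requires $f<0$.

\section{GSL}

The apparent horizon has radius $R_h=1/|H|$ and comoving radius $r_h=R_h/a$. Our description of its thermodynamics has two premises.

1) The total entropy $S_t=S_h+S_{in}$ is the usual generalized entropy of semiclassical gravity,
\begin{equation}\label{Sdef}
S_h=S_0-4\alpha\ln(\mu R_h),\qquad S_0=8\pi^2R_h^2,\qquad S_{in}=S_m+S_r .
\end{equation}
Here $S_0$ is the area over $4G$. The logarithm, with $\mu$ a fixed scale, is the renormalized vacuum entanglement entropy of the sphere \cite{CHM,Gong}. The term $S_r$ is the von Neumann entropy of the radiation inside the horizon minus its vacuum value, and $S_m=\frac43\pi R_h^3s_m$ is the entropy of the fluid. The classical chameleon field carries no entropy.

2) The fluid is adiabatic, so that $a^3s_m\geq0$ is constant, and
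\begin{equation}\label{fluid}
|W_m|\geq5T_hs_m,\qquad T_h\equiv\frac1{2\pi R_h}.
\end{equation}
For dust, this says that the entropy per particle is at most $m/(5T_h)$. That number exceeds $10^{41}$ today for a mass $m$ of one GeV. No condition of this kind is imposed on the radiation.

We use $N=\ln a$ as the time variable on any interval where $H\neq0$. The inequality $dS_t/dN\geq0$ then expresses both growth in expansion and decrease in contraction. From (\ref{F2}) and (\ref{Sdef}),
\begin{equation}\label{X}
X\equiv\frac{dS_h}{dN}=2b\epsilon S_0=24\pi^2bR_h^2(1+\omega_{eff})=8\pi^2R_h^4W .
\end{equation}
The anomaly drops out of the last expression, in agreement with \cite{Lidsey}. Since $d\ln r_h/dN=\epsilon-1$, the fluid entropy satisfies
\begin{equation}\label{Sm}
\frac{dS_m}{dN}=3(\epsilon-1)S_m,\qquad 0\leq3S_m\leq\frac15|X_m|,\qquad X_m\equiv8\pi^2R_h^4W_m ,
\end{equation}
where the upper bound is (\ref{fluid}).

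To treat $S_r$, consider a ball of comoving radius $r$ about the origin at time $\eta$. Its causal diamond has tips at the times $u=\eta-r$ and $v=\eta+r$. The modular flow of the vacuum $\sigma_0$ is the conformal flow that preserves this diamond \cite{HL,CHM}. In the state $\sigma$ the modular Hamiltonian has the mean value
\begin{equation}\label{K}
K=\frac\pi r\int_{|{\bf y}|<r}(r^2-{\bf y}^2)\langle T_{00}\rangle\,d^3y=\frac{8\pi^2}{15}\rho_0r^4 .
\end{equation}
The vacuum subtracted entropy is given, without a cutoff, by \cite{Casini}
\begin{equation}\label{Sr}
S_r=K-D,\qquad D=S(\sigma\|\sigma_0),
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy on the algebra of the diamond. We consider states for which $D$ is finite on every bounded diamond.

Relative entropy is nonnegative, is lower semicontinuous, and does not decrease when the algebra is enlarged. For a mixture $\sigma=\int\sigma_F\,d\nu(F)$ it obeys Donald's identity \cite{OP},
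\begin{equation}\label{Donald}
\int S(\sigma_F\|\sigma_0)\,d\nu=S(\sigma\|\sigma_0)+\int S(\sigma_F\|\sigma)\,d\nu .
\end{equation}

On the horizon $K=\frac{8\pi^2}{15}\rho_rR_h^4$, so (\ref{X}) becomes
\begin{equation}\label{key}
X=20K+X_m+8\pi^2R_h^4\dot\phi^2 .
\end{equation}
This exact relation ties the growth of the horizon to the modular energy inside it.

Next we define the slopes of $S_r$ in the two null directions,
\begin{equation}
Q_+=2r\,\partial_vS_r,\qquad Q_-=-2r\,\partial_uS_r .
\end{equation}
Each is the derivative with respect to $\ln r$ with one tip held fixed. The diamond grows with $r$ in both cases, so $D$ does not decrease, and
\begin{equation}\label{upper}
Q_\pm\leq4K .
\end{equation}
For $H>0$ we have $d\eta/dN=r_h$. Along the horizon, therefore, $dv/dN=\epsilon r_h$ and $du/dN=(2-\epsilon)r_h$, which gives
\begin{equation}\label{rate}
\frac{dS_{in}}{dN}=\frac\epsilon2Q_++\Big(\frac\epsilon2-1\Big)Q_-+3(\epsilon-1)S_m .
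\end{equation}
For $H<0$ the slopes $Q_+$ and $Q_-$ are interchanged. All our bounds are symmetric in the two, so they cover both signs of $H$.

We write derivatives only for brevity. The bounds on $Q_\pm$ are bounds on difference quotients, and a displacement of the horizon can be made in small alternating steps of $u$ and $v$. The inequalities below thus hold in integrated form even if $S_r$ is not differentiable.

\medskip
\emph{Stationary radiation.} Let $f>0$, and let $\sigma$ be invariant under translations of $\eta$, as a thermal state is. Then $S_r$ depends only on $r$, and $Q_+=Q_-\equiv Q$. For $X>0$, equations (\ref{X}) and (\ref{rate}) give
\begin{eqnarray}
\dot S_{in}&=&12\pi^2b\,\theta R_h^2H(1+\omega_{eff})(1+3\omega_{eff}),\label{sin}\\
\dot S_h&=&24\pi^2bR_h^2H(1+\omega_{eff}),\\
\dot S_t&=&12\pi^2bR_h^2H(1+\omega_{eff})\big[2+\theta(1+3\omega_{eff})\big],\label{st}
\end{eqnarray}
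where, by (\ref{Sm}), (\ref{key}) and (\ref{upper}),
\begin{equation}\label{theta}
\theta\equiv\frac{Q+3S_m}{X}\leq\frac15 .
\end{equation}
The rates of \cite{FST} correspond to $b=1$ and $\theta=1$, a value that (\ref{theta}) excludes. If instead the radiation were given the fluid entropy density $4\rho_r/(3T)$, then for constant $\phi$ and $\rho_m=0$ one would find $\theta=T_h/T$. This grows without bound as de Sitter space is approached, and the GSL would appear to fail. Equation (\ref{theta}) shows that no such failure occurs for the von Neumann entropy.

Inserting (\ref{theta}) in (\ref{st}), we reach the first result. \emph{For $f>0$, any potential, and a stationary state of any conformal field theory,}
\begin{equation}\label{R1}
\frac{dS_t}{dN}\geq\frac{11+3\omega_{eff}}{10}\,\frac{dS_h}{dN}\geq\frac45\,\frac{dS_h}{dN}\geq0\qquad\text{whenever }\ \omega_{eff}\leq-\frac13 .
\end{equation}

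\medskip
\emph{A gas of photons.} In decelerating eras, or for states that are not stationary, we also need a lower bound on $Q_\pm$. By a gas of photons we mean any state of the Maxwell field that is a mixture of coherent states $\sigma_F$, where $F=({\bf E},{\bf B})$ is a smooth classical solution. Black body radiation of any temperature is of this kind, with a Gaussian measure $\nu$. So are Gaussian mixtures with nonthermal spectra, many time dependent states, and the vacuum.

Let $D[F]$ and $K[F]$ be the relative entropy and the modular energy of $\sigma_F$ in a given ball. The latter is the integral in (\ref{K}) with $\langle T_{00}\rangle=({\bf E}^2+{\bf B}^2)/2$. We need the familiar statement that a coherent displacement does not change the entropy, $D[F]=K[F]$. Since a boundary term spoils it for a scalar field, we check it here.

Write ${\bf E}$ and ${\bf B}$ as curls of smooth potentials. If the potentials are supported inside the ball, then $\sigma_F$ is obtained from the vacuum by a unitary operator of the diamond, and $D[F]=K[F]$.

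In general, let $z=r-|{\bf y}|$, and take a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define $F_n$ by multiplying the potentials by $\chi(n^{-1}\ln(r/z))$. The gradient of this factor is $O(1/(nz))$ and is supported in $re^{-2n}\leq z\leq re^{-n}$. The weight in (\ref{K}) is at most $2\pi z$. Hence $K[F-F_n]=O(1/n)$, and $K[F_n]\to K[F]$.

Apply this construction first in a ball of radius $r'>r$. For large $n$ the fields $F_n$ and $F$ agree in the smaller ball, so monotonicity gives $D_r[F]\leq D_{r'}[F_n]=K_{r'}[F_n]$. Letting $n\to\infty$ and then $r'\to r$, we obtain $D[F]\leq K[F]$ for every smooth $F$.

The relative entropy of a coherent state is a nonnegative quadratic form in the classical field \cite{CLR}. In the original ball the triangle inequality therefore gives
\begin{equation}
K[F_n]^{1/2}=D[F_n]^{1/2}\leq D[F]^{1/2}+K[F-F_n]^{1/2}.
\end{equation}
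The limit $n\to\infty$ yields the opposite inequality, so $D[F]=K[F]$.

For a gas of photons the left side of (\ref{Donald}) is thus equal to $K$, and
\begin{equation}\label{Holevo}
S_r=\int S(\sigma_F\|\sigma)\,d\nu(F).
\end{equation}
This is the Holevo information that the ball holds about the classical field. It is nonnegative and does not decrease when the diamond grows. Together with (\ref{upper}), this gives
\begin{equation}\label{photon}
S_r\geq0,\qquad 0\leq Q_\pm\leq4K .
\end{equation}
For $f>0$ we have $\epsilon\geq0$. Equations (\ref{Sm}), (\ref{key}) and (\ref{rate}) then imply $dS_{in}/dN\geq-4K-3S_m\geq-X/5$.

This is the second result. \emph{For $f>0$, any potential, and any gas of photons, at every epoch with $H\neq0$,}
\begin{equation}\label{R2}
\frac{\dot S_t}{H}\geq\frac45\,\frac{\dot S_h}{H}=\frac{96\pi^2}{5}\,bR_h^2(1+\omega_{eff})\geq0 .
\end{equation}
Near $\omega_{eff}=-1$ the guaranteed entropy production is linear in $1+\omega_{eff}$, whereas (\ref{old}) is quadratic.

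\emph{The constant $4/5$ cannot be increased.} To see this, take a small constant $V>0$, $\dot\phi=\rho_m=0$, and the stationary gas
\[
\sigma_\lambda=(1-\lambda)\sigma_0+\lambda\sigma_T ,
\]
where $\sigma_T$ is a fixed black body state. By (\ref{Donald}), on any fixed diamond,
\begin{equation}
0\leq\lambda^{-1}S(\sigma_\lambda\|\sigma_0)\leq S(\sigma_T\|\sigma_0)-S(\sigma_T\|\sigma_\lambda).
\end{equation}
Lower semicontinuity then shows that $D=o(\lambda)$ as $\lambda\to0$. This is an instance of the first law of entanglement \cite{BCHM}.

During a fixed interval of $N$, all the horizon diamonds lie in one fixed diamond, so the estimate is uniform. On this interval $\epsilon=O(\lambda)$, $X=20K$ and $dK/dN=-4(1-\epsilon)K$. The changes of the entropies are therefore
\[
\Delta S_h=-5\Delta K+O(\lambda^2),\qquad \Delta S_r=\Delta K+o(\lambda).
\]
Since $-\Delta K/\lambda$ has a positive limit, $\Delta S_t/\Delta S_h\to4/5$.

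\medskip
\emph{General conformal radiation.} For fermions, interacting fields or squeezed states, formula (\ref{Holevo}) is not available. We obtain a lower bound on $Q_\pm$ from the QNEC instead.

Ceyhan and Faulkner proved the QNEC in the following form (\cite{CF}, Corollary 2). Let ${\cal M}(x)$ be the decreasing family of algebras generated by the translations of a half-sided modular inclusion. Take a vector state in which the generator of these translations has a finite mean. Its relative entropy to the vacuum on ${\cal M}(x)$ is then convex in $x$ on any half line where it is finite.

Diamonds with a common tip form such a family, with $x=1/r$. Indeed, place the common tip at $v=0$. The modular flow of the diamond with $u=u_0$ acts on $u$ by the M\"obius maps that fix $u_0$ and $0$. These are the dilations of $x=-2/u$ about $x_0=-2/u_0$. The inclusion is therefore half-sided modular, and its translations are the shifts of $x$. The same holds for a common past tip. This is the known light cone form of the QNEC \cite{KL,CST}.

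We call $\sigma$ regular if, on each bounded diamond and for either tip, it agrees with a vector state that satisfies the hypothesis of this theorem. (For recent work on removing such technical hypotheses, see \cite{Faulkner}.) For a regular state, $D$ is convex in $1/r$ when either tip is fixed. Comparing the slope at $x$ with the chord from $4x/5$ to $x$, and using $D\geq0$, we find
\begin{equation}\label{chord}
0\leq4K-Q_\pm=-x\,\partial_xD\leq5\,(D_\pm-D)\leq5D_\pm .
\end{equation}
Here $D_\pm$ belongs to the ball of radius $5r/4$ at the time $\eta\pm r/4$. In particular, $D$ is locally Lipschitz in $u$ and $v$.

We now impose two semiclassical conditions,
\begin{equation}\label{semi}
b\geq0.99,\qquad S_r\Big(\eta\pm\frac{r_h}4,\frac{5r_h}4\Big)\geq-\frac{S_0}{30},
\end{equation}
where $r_h$ and $S_0$ are evaluated at $\eta$. The first holds if $\alpha H^2\leq0.39$ in reduced Planck units. The second excludes only states whose entropy falls below that of the vacuum by a sizeable fraction of the entire horizon entropy. Neither condition refers to the rate of change of $S_r$.

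By (\ref{K}) and (\ref{Sr}), the second condition gives $D_\pm\leq(5/4)^4K+S_0/30$. Equation (\ref{chord}) then yields, on the horizon,
\begin{equation}\label{lower}
-\Big(20\ell K+\frac{S_0}6\Big)\leq Q_\pm\leq4K,\qquad \ell=\frac{5(5/4)^4-4}{20}=\frac{2101}{5120}.
\end{equation}
The term $S_0/6$ is large. It is harmless because, for $\epsilon\geq0$, the lower bound enters (\ref{rate}) with a total coefficient of at most $\epsilon$, and $\epsilon S_0=X/(2b)$.

Let $f>0$ and $V\geq0$. For $0\leq\epsilon\leq2$ we use the lower bound on $Q_+$ and the upper bound on $Q_-$. Since $\ell>1/5$,
\begin{eqnarray}
-\frac{dS_{in}}{dN}&\leq&\frac\epsilon2\Big(20\ell K+\frac{S_0}6\Big)+\Big(1-\frac\epsilon2\Big)4K+3S_m\nonumber\\
&\leq&20\ell K+\frac{X_m}5+\frac{X}{24b}\leq\Big(\ell+\frac1{24b}\Big)X .\label{c1}
\end{eqnarray}

For $\epsilon\geq2$, put $\Omega=\rho_r/\rho$, so that $0\leq\Omega\leq1$. Because $V\geq0$ and $\gamma\leq1$,
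\[
W\leq2(\rho-\rho_r)+\frac43\rho_r=\frac23(3-\Omega)\rho .
\]
Using $20K/X=4\rho_r/(3W)$, equation (\ref{eps}) and $b\leq1$, we obtain
\begin{equation}
\frac{20(\epsilon-1)K}{X}=\Big(1+\frac1b\Big)\Omega-\frac{4\rho_r}{3W}\leq\frac\Omega b+\frac{\Omega(1-\Omega)}{3-\Omega}\leq\frac1b .
\end{equation}
In this range the fluid term in (\ref{rate}) is nonnegative, and so are the coefficients of both slopes. Hence
\begin{equation}\label{c2}
-\frac{dS_{in}}{dN}\leq(\epsilon-1)\Big(20\ell K+\frac{S_0}6\Big)\leq\frac1b\Big(\ell+\frac1{12}\Big)X .
\end{equation}
As $\ell<0.4104$ and $b\geq0.99$, the coefficients of $X$ in (\ref{c1}) and (\ref{c2}) are both below $0.499$.

We have proved the third result. \emph{Let $f>0$ and $V\geq0$. For any conformal field theory and any regular state satisfying (\ref{semi}), at every epoch with $H\neq0$,}
\begin{equation}\label{R3}
\frac{\dot S_t}{H}\geq\frac12\,\frac{\dot S_h}{H}=12\pi^2bR_h^2(1+\omega_{eff})\geq0 .
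\end{equation}

Some lower bound on $S_r$ is necessary here. Let the radiation be a free conformal scalar in the coherent state with constant Minkowski value $\varphi_0$. Then $\rho_0=K=0$, while $D=\frac43\pi^2\varphi_0^2r^2$ \cite{LM}. The background does not depend on $\varphi_0$, and $dS_t/dN=X-2(\epsilon-1)D$. At any moment of deceleration this is negative for sufficiently large $\varphi_0$.

\medskip
\emph{Bounce and phantom crossing.} The solution studied in \cite{FST} has $f<0$. Suppose that the radiation is a gas of photons, possibly the vacuum. If $\epsilon\leq0$, all three coefficients in (\ref{rate}) are nonpositive. Equation (\ref{photon}) then gives
\begin{equation}\label{phantom}
\frac{dS_t}{dN}\leq2b\epsilon S_0-3S_m .
\end{equation}
\emph{The GSL thus fails throughout an expanding phantom era,} and already at the crossing if $s_m>0$. For a classical fluid the failure at the crossing was noted in \cite{Yerokhin}. Equation (\ref{phantom}) shows that the entropy of the photons cannot repair it.

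At a bounce with $\dot H>0$, the entropy $S_t\geq S_h$ diverges. It increases just before the bounce and decreases just after it, which is the opposite of the sign in (\ref{old}).

If $V>0$ and $f<0$, an expanding phantom solution always exists. One takes $\dot\phi=\rho_r=0$ initially, with $-\rho_mf$ slightly less than $V$. Combining this with (\ref{R2}), we conclude that \emph{for a positive potential and a gas of photons, the GSL holds on all expanding solutions if and only if $f>0$.}

A positive coupling still allows matter to see a bounce and a phantom crossing. By (\ref{rhom}), the fluid moves in the metric $f^{1/2}g_{\mu\nu}$, with scale factor $\tilde a=f^{1/4}a$ and time $d\tilde t=f^{1/4}dt$. Such a metric is known to admit superacceleration \cite{DCK} and bounces \cite{BGPS}. As in \cite{FN}, we keep the entropy on the horizon of the Einstein metric $g_{\mu\nu}$.

For an example within the exponential family of \cite{FST}, take a gas of photons, $\gamma=0$, $V=V_0e^{-\phi}$ and $f=f_0e^{4\phi}$, with $V_0,f_0>0$. Then
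\begin{equation}\label{ex}
\ddot\phi+3H\dot\phi=V-\rho_mf,\qquad \tilde H=f^{-1/4}(H+\dot\phi),\qquad 1+\tilde\omega=-\frac{2}{3\tilde H^2}\frac{d\tilde H}{d\tilde t}.
\end{equation}
At $t=0$ choose $H=H_0>0$ with $b\geq0.99$, and
\begin{equation}
\dot\phi=-H_0,\qquad\rho_mf=\frac12H_0^2,\qquad\rho_r=\frac34H_0^2,\qquad V=\Big(\frac{3b}2-\frac14\Big)H_0^2 .
\end{equation}
These data satisfy (\ref{F1}). They give $\tilde H=0$ and
\[
\dot H+\ddot\phi=\Big(\frac94+\frac{3b}2-\frac5{4b}\Big)H_0^2>0 .
\]
Thus $\tilde a$ bounces at $t=0$, with $\tilde\omega<-1$ on both sides.

For $t\geq0$, equations (\ref{F1}) and (\ref{F2}) give $0<H\leq H_0$, $\dot\phi^2\leq6H_0^2$ and $V\leq3H_0^2$, so the solution exists for all later times. They also give $\int_0^\infty(\dot\phi^2+\rho_mf)\,dt\leq2H_0$. Integrating the first equation of (\ref{ex}) and using the Cauchy--Schwarz inequality, we find $\int_0^tV\,dt'=O(\sqrt t)$ at large $t$.

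Hence $V\to0$ along a sequence of times. Since $f^{-1/4}\propto V$, the same is true of $\tilde H$. Having first become positive, $\tilde H$ must later decrease, so $\tilde\omega$ crosses $-1$.

Finally, $W_m/s_m\propto1/V$. Condition (\ref{fluid}) therefore holds from shortly before $t=0$ onward if it holds at $t=0$ with a factor of three to spare. By (\ref{R2}), \emph{the total entropy is finite and strictly increasing while $\tilde a$ contracts into the bounce, expands again and crosses the phantom divide.}

\section{Conclusion}

We have derived the GSL at the apparent horizon of flat chameleon cosmology from the field equations and the properties of relative entropy, with no temperature assigned to the radiation. For a positive coupling, the total entropy grows in expansion and falls in contraction. Its rate is at least $4/5$ of that of the horizon entropy for a gas of photons, and this constant is optimal. The same bound holds for stationary states of any conformal theory during acceleration. For general regular states, the bound is $1/2$ when $V\geq0$ and (\ref{semi}) holds. We do not claim that this last constant is optimal.

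For a negative coupling, the equilibrium postulate gives the wrong sign in the phantom era and near the bounce. A bounce and a phantom crossing of the matter metric, on the other hand, are compatible with the GSL.

The results are exact within the semiclassical model of section two. That model has a homogeneous mean stress tensor and no $R^2$ coupling, and it treats the metric, the chameleon field and the massive fluid classically. Quantum fluctuations of nonconformal fields are not covered, since the modular Hamiltonian (\ref{K}) does not apply to them.

\begin{thebibliography}{99}
\bibitem{Bekenstein} J. D. Bekenstein, Phys. Rev. D {\bf 9}, 3292 (1974).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
\bibitem{CaiKim} R.-G. Cai and S. P. Kim, JHEP {\bf 02}, 050 (2005).
\bibitem{FST} H. Farajollahi, A. Salehi and F. Tayebi, \emph{The generalized second law in chameleon cosmology}, arXiv:1106.1773.
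\bibitem{KW} J. Khoury and A. Weltman, Phys. Rev. D {\bf 69}, 044026 (2004).
\bibitem{ANK} A. Abdolmaleki, T. Najafi and K. Karami, Phys. Rev. D {\bf 89}, 104041 (2014).
\bibitem{MP} J. P. Mimoso and D. Pav\'on, Phys. Rev. D {\bf 94}, 103507 (2016).
\bibitem{Cruz} M. H. Cruz, M. Cruz, J. Saavedra and E. N. Saridakis, arXiv:2608.10495.
\bibitem{DD} P. C. W. Davies and T. M. Davis, arXiv:astro-ph/0310522.
\bibitem{Casini} H. Casini, Class. Quantum Grav. {\bf 25}, 205021 (2008).
\bibitem{Wall} A. C. Wall, arXiv:1105.3445.
\bibitem{FS} T. Faulkner and A. J. Speranza, arXiv:2405.00847.
\bibitem{HWZ} S. Hollands, R. M. Wald and V. G. Zhang, arXiv:2402.00818.
\bibitem{BE} R. Bousso and N. Engelhardt, arXiv:1510.02099.
\bibitem{WallAH} A. C. Wall, arXiv:1105.3520.
\bibitem{Gong} J.-O. Gong, T. Kim, J. Lee and C. S. Shin, \emph{Quantum Clausius relation beyond de Sitter equilibrium}, arXiv:2609.25206.
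\bibitem{MV} M. Mezei and J. Virrueta, arXiv:1909.00919.
\bibitem{BD} N. D. Birrell and P. C. W. Davies, \emph{Quantum Fields in Curved Space} (Cambridge University Press, 1982).
\bibitem{CHM} H. Casini, M. Huerta and R. C. Myers, JHEP {\bf 05}, 036 (2011).
\bibitem{Lidsey} J. E. Lidsey, \emph{Thermodynamics of anomaly-driven cosmology}, Class. Quantum Grav. {\bf 26}, 147001 (2009).
\bibitem{HL} P. D. Hislop and R. Longo, Commun. Math. Phys. {\bf 84}, 71 (1982); R. Brunetti, D. Guido and R. Longo, Commun. Math. Phys. {\bf 156}, 201 (1993).
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993).
\bibitem{CLR} F. Ciolli, R. Longo and G. Ruzzi, \emph{The information in a wave}, arXiv:1906.01707.
\bibitem{BCHM} D. D. Blanco, H. Casini, L.-Y. Hung and R. C. Myers, arXiv:1305.3182.
\bibitem{CF} F. Ceyhan and T. Faulkner, \emph{Recovering the QNEC from the ANEC}, arXiv:1812.04683.
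\bibitem{KL} J. Koeller and S. Leichenauer, Phys. Rev. D {\bf 94}, 024026 (2016).
\bibitem{CST} H. Casini, I. Salazar Landea and G. Torroba, arXiv:2303.16935.
\bibitem{Faulkner} T. Faulkner, \emph{Proof of the QNEC, without assumptions and under a weight}, arXiv:2611.11920.
\bibitem{LM} R. Longo and G. Morsella, \emph{The massless modular Hamiltonian}, arXiv:2012.00565.
\bibitem{Yerokhin} D. A. Yerokhin, arXiv:2607.26089.
\bibitem{DCK} S. Das, P. S. Corasaniti and J. Khoury, Phys. Rev. D {\bf 73}, 083509 (2006).
\bibitem{BGPS} B. Boisseau, H. Giacomini, D. Polarski and A. A. Starobinsky, JCAP {\bf 07}, 002 (2015).
\bibitem{FN} V. Faraoni and A. B. Nielsen, Class. Quantum Grav. {\bf 28}, 175008 (2011).
\end{thebibliography}

\end{document}
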